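\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\fpr}{fpr}
\newcommand{\E}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Nonsoluble Length of a Product of Two Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
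\begin{abstract}
We bound the nonsoluble length $\lambda(G)$ of a finite group $G=AB$ by the heights of its factors. If $A$ and $B$ are nontrivial and soluble, then $\lambda(G)\le\lfloor\frac23(h(A)+h(B)-1)\rfloor$, where $h$ is the Fitting height, and this is sharp for every value of $h(A)+h(B)$. For arbitrary factors, $\lambda(G)$ is bounded linearly in their generalized Fitting heights. This removes the coprimality hypothesis from a theorem of Khukhro and Shumyatsky.
\end{abstract}

\maketitle
\section{Introduction}

Throughout, group means finite group. If $G=AB$ with $A$ and $B$ nilpotent, then $G$ is soluble by the Kegel--Wielandt theorem \cite[Theorem~2.4.3]{AFG}. For more general factors, the failure of solubility is measured by the \emph{nonsoluble length} $\lambda(G)$. This is the least number of nonsoluble factors in a normal series each of whose factors is soluble or a direct product of nonabelian simple groups. Kazarin \cite{Kaz} restricted the composition factors of a product of two soluble groups, but the iterated wreath powers of $\Alt(5)$ show that the length of such a product is unbounded. Li and Yang \cite{LY} recently proved that $\lambda(G)\le1$ when $A$ and $B$ are supersoluble. We treat all soluble factors and find the optimal bound in terms of the sum of the Fitting heights $h(A)$ and $h(B)$.

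\begin{theorem}\label{thm:soluble}
Let $G=AB$, where $A$ and $B$ are nontrivial and soluble. Then
\[
\lambda(G)\le\left\lfloor\tfrac23\bigl(h(A)+h(B)-1\bigr)\right\rfloor .
\]
Equality is attained for every value of $h(A)+h(B)$.
\end{theorem}

For metanilpotent factors the bound is $2$, and it is attained by $\PSL_2(7)\wr\PSL_2(8)$. Both of these simple groups are unavoidable. We write $7{:}3$ and $2^3{:}7$ for the Frobenius groups of orders $21$ and $56$.

\begin{theorem}\label{thm:meta}
Let $G=AB$, where $A$ and $B$ are metanilpotent, and suppose that $\lambda(G)>1$. Then $\PSL_2(7)$ and $\PSL_2(8)$ are composition factors of $G$. Up to interchanging the factors, $A'$ has a section $7{:}3$ and $B$ has a section $2^3{:}7$.
\end{theorem}

Each case of the next corollary contains the length theorem of \cite{LY}.

\begin{corollary}
Let $G=AB$. If $A'$ and $B'$ are nilpotent, or if one factor is supersoluble and the other is metanilpotent, then $\lambda(G)\le1$.
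\end{corollary}

\begin{proof}
In both cases the factors are metanilpotent. A nilpotent group has no section $7{:}3$. A supersoluble group has nilpotent derived subgroup and no section $2^3{:}7$. Now apply Theorem~\ref{thm:meta}.
\end{proof}

Let $h^*(X)$ denote the generalized Fitting height of $X$. Khukhro and Shumyatsky \cite{KS} proved that $\lambda(G)\le2^{h^*(A)+h^*(B)}-1$ when $A$ and $B$ have coprime orders, and left open whether coprimality is needed. Their recent linear bound in \cite{KS26} also concerns Hall subgroups. We show that no hypothesis on the factors is needed.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that every group $G=AB$ satisfies
\[
\lambda(G)\le C\bigl(h^*(A)+h^*(B)\bigr).
\]
\end{theorem}

The order of growth is optimal. If $X$ and $Y$ are iterated wreath powers of $\Alt(5)$, then the base group $A$ and the top group $B$ of $G=X\wr Y$ satisfy $\lambda(G)=h^*(A)+h^*(B)$. Our constant is large, and we have not decided whether $C=1$ is possible.

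The proofs in \cite{KS,KS26} show that the generalized Fitting subgroup of a suitable Hall subgroup normalizes simple factors of the socle. We start from the same idea, but the statement itself fails for general factorizations. For a nonabelian simple group $S$, the group $S\wr D_8\le S\wr\Sym(4)$ is the product of the centralizers of $(1\,3)$ and $(1\,2)(3\,4)$, so the centres of both factors move simple factors. We therefore follow the factors down a chain of nonabelian chief factors and estimate how many points they move. Estimates of this kind were used for two chief factors in \cite{LY}. All our results depend on the classification of finite simple groups.

Section~\ref{sec:reductions} constructs the chain and studies the factorization at one of its members. Theorems~\ref{thm:soluble} and~\ref{thm:meta} are proved in Section~\ref{sec:soluble}. Section~\ref{sec:fixed} gives a fixed-point bound valid in every finite group, and Section~\ref{sec:general} deduces Theorem~\ref{thm:general} from it.

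\section{Structural reductions}\label{sec:reductions}

We write $\F(X)$ for the Fitting subgroup of $X$. For a prime $\ell$, the subgroups generated by the $\ell$-elements and by the $\ell'$-elements of $X$ are $O^{\ell'}(X)$ and $O^\ell(X)$. The $\ell$-adic valuation is $v_\ell$; recall that $v_\ell(m!)<m/(\ell-1)$ for $m\ge1$. A nonabelian simple group is identified with its group of inner automorphisms.

\subsection{Levels}

Let $G$ be any group with $\lambda(G)=n\ge1$, and put $K_{n+1}=1$. For $j=n,\ldots,1$, choose a normal subgroup $L_j\ge K_{j+1}$ maximal subject to $\lambda(G/L_j)\ge j$. The groups of length less than $j$ form a formation, and factoring out a soluble normal subgroup does not change the length. Hence $G/L_j$ has a unique minimal normal subgroup
\[
M_j/L_j=\prod_{\omega\in\Omega_j}S_\omega ,
\]
where the $S_\omega$ are nonabelian simple. Let $K_j$ be the kernel of the transitive action of $G$ on $\Omega_j$. By the Schreier conjecture $K_j/M_j$ is soluble, so $\lambda(G/K_j)\ge j-1$ and the construction continues. We call $\Omega_j$ the $j$th \emph{level}.

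For $X\le G$, let $X[\omega]\le\Aut(S_\omega)$ be the group induced by the stabilizer $X_\omega$. If $Y\lhd X$, then $Y[\omega]\lhd X[\omega]$, and the quotient is a section of $X/Y$.

For $\omega\in\Omega_j$, let $T_\omega$ be the smallest normal subgroup of $M_j$ that maps onto $S_\omega$. It exists because $S_\omega$ is perfect. The smallest normal subgroup of $T_\omega$ mapping onto $S_\omega$ is $M_j$-invariant, and so equals $T_\omega$. Thus $T_\omega$ is perfect and subnormal in $G$, and $T_\omega\cap L_j$ is its unique maximal normal subgroup. The use of such subgroups goes back to Wielandt \cite{Wie}.

\begin{lemma}\label{lem:atom}
Let $T_\omega\le H\le G$ and $J\lhd H$, with $T_\omega\not\le J$. Then $J$ centralizes $S_\alpha$ for every $\alpha\in\omega^H$, and $N_H(T_\omega J)$ fixes $\omega$.
\end{lemma}

\begin{proof}
We have $[J,T_\omega,T_\omega]\le J\cap T_\omega$. If $J$ did not centralize $S_\omega$, the normal subgroup $J\cap T_\omega$ of $T_\omega$ would therefore have nontrivial image in $S_\omega$, and would equal $T_\omega$. Conjugating by $H$ gives the first assertion. It follows that $\omega$ is the only $\alpha\in\omega^H$ for which $T_\omega J$ does not centralize $S_\alpha$.
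\end{proof}

Let $j<n$ and $\omega\in\Omega_j$. Since $T_\omega\not\le K_{j+1}$, it moves some $\alpha\in\Omega_{j+1}$. Lemma~\ref{lem:atom}, with $H=M_j$ and $J=T_\omega$, gives $T_\alpha\le T_\omega$. We may therefore fix points $\omega_j\in\Omega_j$ such that the groups $T_j=T_{\omega_j}$ satisfy
\begin{equation}\label{eq:flag}
T_1\ge T_2\ge\cdots\ge T_n,\qquad T_j\text{ moves }\omega_{j+1}\quad(j<n).
\end{equation}

\begin{lemma}\label{lem:support}
Let $T_\omega\le H\le G$, and let $H$ act on a set $\Sigma$. Suppose that $T_\omega$ has no fixed point, or that $H$ is primitive and $T_\omega$ acts nontrivially. If $u\in H$ does not centralize $S_\omega$, then one of the following holds.
\begin{enumerate}
\item The element $u$ moves at least $|\Sigma|/3$ points.
\item $S_\omega\cong\Alt(m)$ with $m\ge7$, and $u$ fixes $\omega$. If $u$ induces on $S_\omega$ a permutation moving $s$ letters, then $u$ moves at least $s|\Sigma|/(2m)$ points.
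\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $H$ is primitive. By Lemma~\ref{lem:atom}, $u$ acts nontrivially. By \cite[Theorem~2]{LS}, either (i) holds, or $\Alt(m)^k\le H^\Sigma\le\Sym(m)\wr\Sym(k)$ with $m\ge5$, acting on $k$-tuples of $t$-subsets. In that case an element outside the base group fixes at most $|\Sigma|/5$ points, so assume that $u$ maps into the base group. By Lemma~\ref{lem:atom}, so does $T_\omega$. Its image is perfect and subnormal, with a unique maximal normal subgroup, so it is one of the factors $\Alt(m)$. Hence $S_\omega\cong\Alt(m)$, and $u$ fixes $\omega$ by the same lemma.

Let $g\ne1$ be the corresponding coordinate of $u$, and let $f$ be the proportion of $t$-subsets moved by $g$. Counting the subsets that separate a given moved letter from its image gives $f\ge2t(m-t)/(m(m-1))\ge2/m$. This proves (i) if $m\le6$. In general, choose a random $t$-subset $I$ and random letters $a\in I$, $b\notin I$. If $g$ fixes both $I$ and $(I\setminus\{a\})\cup\{b\}$, it fixes $a$. Thus $2f\ge s/m$, as required.

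Now suppose that $T_\omega$ has no fixed point, and use induction on $|\Sigma|$. We may assume that $H$ is transitive. Take a system of maximal proper blocks. If $T_\omega$ moves a block, apply the primitive case to the action on blocks. Otherwise apply induction to the stabilizer of each block fixed by $u$.
\end{proof}

\subsection{The factorization at one level}

Let $G=AB$ and fix a level $\Omega=\Omega_j$. Factoring out $L_j$, we regard $N=\prod_{\omega\in\Omega}S_\omega$ as a subgroup of $G$, and write $S$ for the common type of its factors. If $\Delta\subseteq\Omega$ is $A$-invariant and $\Gamma\subseteq\Omega$ is $B$-invariant, then $|\Delta\cap\Gamma^g|$ is independent of $g\in G=BA$. Averaging gives
\begin{equation}\label{eq:independent}
|\Delta\cap\Gamma|=|\Delta|\,|\Gamma|/|\Omega|.
\end{equation}
In particular, every $A$-orbit meets every $B$-orbit. If $X$ fixes $\Lambda\subseteq\Omega$ pointwise, let $X[\Lambda]$ be the group it induces on $\prod_{\omega\in\Lambda}S_\omega$. Part (i) below is an instance of a theorem of Praeger and Schneider on product actions \cite{PS}.

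\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item $S_\omega\subseteq A[\omega]B[\omega]$ for every $\omega\in\Omega$.
\item Let $\Lambda\subseteq\Theta\subseteq\Omega$, where each of $\Lambda,\Theta$ is the intersection of an $A$-invariant set and a $B$-invariant set. Let $J$ be the pointwise stabilizer of $\Theta$. Then $|S|^{|\Lambda|}$ divides $|\Theta|!\,|(A\cap J)[\Lambda]|\,|(B\cap J)[\Lambda]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $D=\{(a,b)\in A\times B:aN=bN\}$ acts transitively on $N$ by $x\mapsto a^{-1}xb$. It also acts on $\Omega$, and on the disjoint union of the sets $N/C_N(S_\alpha)$, which we view as fibres over $\Omega$. The elements of $N$ correspond to the transversals of these fibres. Some transversal meets only one $D$-orbit above each $D$-orbit on $\Omega$, and by transitivity every transversal meets the same orbits. So each fibre lies in a single orbit. Hence, for $s\in S_\omega$, some $(a,b)\in D$ fixes $\omega$ and satisfies $a^{-1}b\in sC_N(S_\omega)$. This proves (i).

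For (ii), note that $D$ preserves $\Lambda$ and $\Theta$, and is transitive on $N/\prod_{\alpha\notin\Lambda}S_\alpha$. The kernel of $D$ on $\Theta$ has index dividing $|\Theta|!$, and acts on this quotient through a subgroup of $(A\cap J)[\Lambda]\times(B\cap J)[\Lambda]$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $\ell$ be an odd prime that divides $|S|$ but divides neither $|\Out(S)|$ nor any $|B[\alpha]|$, $\alpha\in\Omega$. If $P\lhd A$ moves $\omega$ and $Y=[A,P]$, then $\ell$ divides $|Y[\omega]|$, and hence $|P[\omega]|$.
\end{lemma}

\begin{proof}
Suppose not, and use Lemma~\ref{lem:local}(ii) with $\Lambda=\Theta=\omega^A$. Let $g\in A\cap J$ be an $\ell$-element centralizing $S_\alpha$, where $\alpha\in\Lambda$. For $x\in P$, the elements $g^{-1}$ and $[g,x]\in Y$ induce the same automorphism of $S_{\alpha^x}$, so this automorphism is trivial. There are at most $|\Lambda|/2$ orbits of $P$ on $\Lambda$. With $v=v_\ell(|S|)\ge1$ we obtain $v|\Lambda|<|\Lambda|/2+v|\Lambda|/2$, a contradiction.
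\end{proof}

\begin{lemma}\label{lem:two}
Let $P\lhd A$, let $\Gamma\subseteq\Omega$ be $B$-invariant, and let $\omega$ and $\omega^x$ be distinct points of $\Gamma$, where $x\in P$.
\begin{enumerate}
\item Let $\mathcal W=\{W_\gamma:\gamma\in\Gamma\}$ be a $B$-invariant family with $1\ne W_\gamma\le S_\gamma$. If $W_\omega^x$ is $N$-conjugate to $W_{\omega^x}$, then all $S_\omega$-conjugates of $W_\omega$ lie in one $P[\omega]$-orbit.
\item Let $\mathcal C$ be an $\Aut(S)$-invariant conjugacy class of nontrivial subgroups of $S$. If every $B[\gamma]$, $\gamma\in\Gamma$, normalizes a member of $\mathcal C$, then $|\mathcal C|$ divides $|P[\omega]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of $P$-classes of subgroups meeting $\mathcal W^g$ is independent of $g\in G=BA$. Let $I$ consist of those $\gamma$ for which $W_\gamma$ is $PN$-conjugate to $W_\omega$. Then $|I|\ge2$. Choose $g\in C_N(S_\omega)$ such that all $W_\gamma^g$, $\gamma\in I$, are $P$-conjugate to $W_\omega$. If $s\in S_\omega$ and $W_\omega^s$ were not $P$-conjugate to $W_\omega$, then $\mathcal W^{gs}$ would meet one more class than $\mathcal W^g$. This proves (i). For (ii), choose a $B[\gamma]$-invariant member of $\mathcal C$ at one point $\gamma$ of each $B$-orbit on $\Gamma$, and apply (i) to the $B$-conjugates of these subgroups.
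\end{proof}

\section{Soluble factors}\label{sec:soluble}

In this section $G=AB$ is nonsoluble, and $A$ and $B$ are soluble.

\subsection{The almost simple case}

We use the following consequences of the classification of almost simple groups with two soluble factors, due to Kazarin \cite{Kaz} and Li and Xia \cite{LX}.

\begin{lemma}\label{lem:list}
Let $S$ be nonabelian simple, and let $U,V\le\Aut(S)$ be soluble with $S\subseteq UV$. Up to interchanging $U$ and $V$, there are a prime $r$ and a characteristic subgroup $W$ of $U\cap S$ as in one of the following cases. In \textup{(i)--(iv)}, $W$ is a Sylow $r$-subgroup of $S$.
\begin{enumerate}
\item $S=\PSL_2(s)$, where $s\ge5$ is a power of $r$, and $\F(U)$ is an $r$-group. Either $V$ normalizes one of the $s(s-1)/2$ nonsplit tori, or $s\in\{5,7,11,23\}$ and $V$ is $\Alt(4)$ or $\Sym(4)$.
\item $S=\PSL_3(3)$, $r=13$, and $V\le S$ is $\AGL_2(3)$ or $\mathrm{A\Gamma L}_1(9)$. The subgroups of the latter type form two classes of size $39$.
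\item $(S,r)$ is $(\PSL_3(4),7)$, $(\PSL_3(8),73)$ or $(\PSU_3(8),19)$. The group $O_2(V\cap S)$ is the unipotent radical of a proper parabolic subgroup, so $\F(V)$ is a $2$-group.
\item $S=\mathrm M_{11}$, $r=11$, $|U|=55$ and $|V|=144$.
\item $S=\PSU_4(2)$, $r=5$, and $W$ is a Frobenius group $2^4{:}5$.
\end{enumerate}
In \textup{(ii)--(v)}, $r$ does not divide $|V|\,|\Out(S)|$, and $h(U)+h(V)\ge4$.
\end{lemma}

\begin{proof}
The product $(U\cap VS)(V\cap US)=US\cap VS$ is an almost simple group, and its factors meet $S$ in $U\cap S$ and $V\cap S$. The assertions are read from \cite[Proposition~4.1]{LX}, together with the normalizers of these intersections in $\Aut(S)$; see \cite{Atlas}. Here $\PSL_2(4)$ is counted as $\PSL_2(5)$.
\end{proof}

The class $W^S$ is $\Aut(S)$-invariant. Its size is $s+1$ in (i), $144$ in (ii) and (iv), and $162$ in (v). In (iii) it is $2^6\cdot3\cdot5$, $2^9\cdot3\cdot7^2$ or $2^9\cdot3^3\cdot7$. Since $S\subseteq UV$, the group $V$ is transitive on $W^S$.

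By Lemma~\ref{lem:local}(i), exactly one of $A[\omega]$ and $B[\omega]$ therefore normalizes a member of $W^S$. By \eqref{eq:independent}, it is the same factor at all points of a level. We call it the \emph{first factor} at that level.

\subsection{Passing to the next level}

Let $A_1=A$, let $A_{i+1}$ be the nilpotent residual of $A_i$, and define $B_i$ likewise. For primes $p,q$, we say that $(a,p;b,q)$ \emph{occurs} at level $j$ if $p$ divides $|A_a[\omega]|$ and $q$ divides $|B_b[\omega]|$ for some $\omega\in\Omega_j$. Then $a\le h(A)$ and $b\le h(B)$. The \emph{weight} of this quadruple is $2(a+b)-\varepsilon(p,q)$, where
\[
\varepsilon(p,q)=
\begin{cases}
0,&\{p,q\}=\{2,5\}\text{ or }\{2,7\},\\
2,&\{p,q\}=\{3,7\},\\
1,&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:base}
At level $1$, either a quadruple with $a+b\ge4$ occurs, or the following holds up to interchanging $A$ and $B$. We have $S\cong\PSL_2(s)$, where $s\ge4$ is a power of a prime $r$; some $A[\omega]$ contains a Sylow $r$-subgroup of $S$ as a normal subgroup and has order divisible by $s(s-1)/2$; and $(2,r;1,\ell)$ occurs for every prime $\ell\mid s+1$. In both cases a quadruple of weight at least $5$ occurs.
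\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:list} to $U=A[\omega]$ and $V=B[\omega]$. If $h(U)+h(V)\ge4$, the first alternative holds. Otherwise we are in case (i). If $V$ normalizes a nonsplit torus, then $U$ is transitive on these tori and so is not nilpotent. As $s+1$ divides $|V|$, the second alternative holds. The remaining possibility is that $V\cong\Alt(4)$ and $U$ is nilpotent. Then $U=W$ and $s=5$, and the second alternative holds for $\PSL_2(4)$ with the factors interchanged. Finally, in the second alternative we can choose $\ell$ so that $2\in\{r,\ell\}$.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $(a,p;b,q)$ occurs at level $j-1$, where $2\le j\le n$. Then a quadruple $(a',p';b',q')$ of weight larger by at least $3$ occurs at level $j$. Let $S$ be the simple group and $A$ the first factor at level $j$. We can also arrange that $a'+b'\ge a+b+2$, except possibly in the following cases:
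\begin{enumerate}
\item $S=\PSL_2(8)$, $p=7$ and $q=3$;
\item $S=\PSL_2(7)$, $p\le3$ and $q=2$;
\item $S=\PSL_2(5)$, $p=5$ and $q\ne2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P=O^{p'}(A_a)$ and $Q=O^{q'}(B_b)$. There are $\alpha\in\Omega_{j-1}$, a $p$-element $x\in P_\alpha$ and an element $y\in Q_\alpha$ such that $x$ and $y$ act nontrivially on $S_\alpha$. Since $K_j\le L_{j-1}$, the sets $\Delta$ and $\Gamma$ of points of $\Omega_j$ moved by $P$ and by $Q$ are nonempty. They are invariant under $A$ and $B$, respectively. We claim that
\begin{equation}\label{eq:dense}
\text{some $P$-orbit contains at least $p/3$ points of $\Gamma$.}
\end{equation}
Let $\Theta\subseteq\Omega_j$ be a $G_\alpha$-orbit on which $T_\alpha$ acts nontrivially, and hence without fixed points. By Lemma~\ref{lem:atom}, $x$ has a cycle $\delta\subseteq\Theta$ of length at least $p$. No $\Alt(m)$ with $m\ge7$ appears in Lemma~\ref{lem:list}, so $y$ moves at least a third of $\Theta$ by Lemma~\ref{lem:support}. Averaging gives $g\in G_\alpha$ with $|\delta\cap\Gamma^g|\ge p/3$. Since $G=BA$, we may replace $g$ by an element of $A$. Then $\delta^{g^{-1}}$ lies in a $P$-orbit, which proves \eqref{eq:dense}.

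For $\omega\in\Delta\cap\Gamma$, put
\[
U=A[\omega],\qquad V=B[\omega],\qquad U_0=P[\omega]\lhd U,\qquad V_0=Q[\omega]\lhd V.
\]
By \eqref{eq:independent}, we may choose $\omega$ in any $B$-orbit on $\Gamma$. Lemma~\ref{lem:two}(ii), with the factors interchanged and the invariant set $\Omega_j$, shows that $|W^S|$ divides $|V_0|$.

Call $(c,\ell)$ \emph{available} for $A$ if $\ell$ divides $|A_{a+c}[\omega]|$. Since $O^p(P)\le A_{a+1}$, we have the following rules, and their analogues for $B$.
\begin{itemize}
\item If $\ell$ divides $|U_0|$, then $(0,\ell)$ is available. If also $\ell\ne p$, then $(1,\ell)$ is available.
\item Suppose that $\F(U)$ is an $\ell$-group. If $|U_0|$ has a prime divisor outside $\{p,\ell\}$, or if $h(U_0)\ge3$, then $(2,\ell)$ is available.
\end{itemize}
For the second rule, note that $A_{a+1}[\omega]$ is not nilpotent. So $A_{a+2}[\omega]$ is a nontrivial normal subgroup of $U$, and it meets $\F(U)$ nontrivially.

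We need pairs $(c,p')$ and $(d,q')$, available for $A$ and $B$ respectively, with
\begin{equation}\label{eq:gain}
2(c+d)\ge3+\varepsilon(p',q')-\varepsilon(p,q).
\end{equation}
This is automatic if $c+d\ge2$ and $\{p',q'\}\ne\{3,7\}$. We always list the pair for $A$ first.

(1) Let $S$ be $\mathrm M_{11}$ or $\PSU_4(2)$. By Lemma~\ref{lem:prime}, $|U_0|$ is divisible by $55$ or by $5$, respectively. In the second case normality gives $W\le U_0$. Thus neither $|U_0|$ nor $|V_0|$ is a prime power, and we take $c=d=1$. The prime $7$ does not divide $|\Aut(S)|$.

(2) Let $S$ be as in Lemma~\ref{lem:list}(iii). Then $r$ divides $|U_0|$ by Lemma~\ref{lem:prime}, and $|V_0|$ has at least three prime divisors. Take $(0,r)$ and $(2,2)$.

(3) Let $S=\PSL_3(3)$. Again $7\nmid|\Aut(S)|$. Lemma~\ref{lem:prime} gives $13\mid|U_0|$, and $144\mid|V_0|$. We can take $c=d=1$ unless $p=13$ and $|U_0|=13$ for every $\omega\in\Delta\cap\Gamma$, so assume this. Suppose that every $B[\gamma]$, $\gamma\in\Gamma$, is $\mathrm{A\Gamma L}_1(9)$. By \eqref{eq:dense}, a $P$-orbit contains five points of $\Gamma$. As there are only two classes of these subgroups, Lemma~\ref{lem:two}(i) applies to two of the five points, with $W_\gamma=B[\gamma]$. It gives $|U_0|\ge39$, a contradiction. We may therefore choose $\omega$ with $V\cong\AGL_2(3)$. This group has Fitting height $4$ and no normal subgroup of index $3$, so $V_0=V$. Take $(0,13)$ and $(2,3)$.

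(4) Let $S=\PSL_2(s)$ with $s\ge8$. Then $s(s-1)/2$ divides $|U_0|$. This follows from Lemma~\ref{lem:prime} if $s\in\{11,23\}$, and otherwise from Lemma~\ref{lem:two}(ii) for the nonsplit tori and the set $\Omega_j$. If $|U_0|$ has a prime divisor outside $\{p,r\}$, take $(2,r)$ and $(0,q')$, where $q'\mid s+1$ is chosen so that $2\in\{r,q'\}$.

Otherwise $(s-1)/\gcd(2,s-1)$ is a power of $p$, so $p\ne r$ and $(1,r)$ is available. Suppose that $s+1$ is a power of $q$. Then $|S|$ has only three prime divisors, so $s\in\{8,9,17\}$ by \cite{Her}, and hence $s=8$. This is case (i), and $(1,2)$ and $(0,3)$ satisfy \eqref{eq:gain}.

If $s+1$ is not a power of $q$, take $(1,r)$ and $(1,q')$, where $q\ne q'\mid s+1$ and $q'=2$ if possible. Then \eqref{eq:gain} can fail only if $\{r,q'\}=\{3,7\}$ and $\varepsilon(p,q)=0$. In that event $s$ is odd, so $q=2$, $p\in\{5,7\}$ and $s-1=2p^i$. If $r=7$, then $3\mid s-1$. If $r=3$, then $8\mid s-1$, because $3$ has even order modulo $5$ and modulo $7$. Both are impossible.

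(5) Let $S=\PSL_2(7)$. Then $7\mid|U_0|$ by Lemma~\ref{lem:prime}, and $8\mid|V_0|$. If we can choose $V\cong\Sym(4)$, then $V_0=V$, and we take $(0,7)$ and $(2,2)$. Otherwise every $B[\gamma]$, $\gamma\in\Gamma$, normalizes a nonsplit torus. If $p\ge5$, then \eqref{eq:dense} and Lemma~\ref{lem:two}(ii) give a point with $21\mid|U_0|$, and we take $(2,7)$ and $(0,2)$. If $p\le3$ and $q\ne2$, take $(1,7)$ and $(1,2)$. In case (ii), the pairs $(1,7)$ and $(0,2)$ satisfy \eqref{eq:gain}.

(6) Let $S=\PSL_2(5)$. Then $5\mid|U_0|$ by Lemma~\ref{lem:prime}, and $6\mid|V_0|$. If $p\ne5$, take $c=d=1$. In case (iii), the pairs $(0,5)$ and $(1,2)$ satisfy \eqref{eq:gain}. Let $p=5$ and $q=2$. If we can choose $V$ to be $\Alt(4)$ or $\Sym(4)$, take $(0,5)$ and $(2,2)$. Otherwise \eqref{eq:dense} and Lemma~\ref{lem:two}(ii) give a point with $10\mid|U_0|$, and we take $(2,5)$ and $(0,2)$.
\end{proof}

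\subsection{The bounds and their sharpness}

\begin{proposition}\label{prop:sharp}
For every $n\ge1$ there is a group $G=AB$ with $A$ and $B$ soluble, $\lambda(G)=n$, and $h(A)+h(B)\le\lceil3n/2\rceil+1$.
\end{proposition}

\begin{proof}
If $G=AB$ and $S=UV$ is nonabelian simple, then the regular wreath product $S\wr G$ is the product of $U^{|G|}A$ and $V^{|G|}B$. Its base group is its unique minimal normal subgroup, so its length is $\lambda(G)+1$.

Describe a normal series with factors of prime-power order by its word of primes, read from the top down. A word for $U^{|G|}A$ is obtained by appending a word for $U$ to one for $A$ and merging equal neighbours. The factorization $\PSL_2(8)=C_9\cdot(2^3{:}7)$ has words $(3)$ and $(7,2)$, and $\PSL_2(7)=(7{:}3)\cdot D_8$ has words $(3,7)$ and $(2)$.

Start with $\PSL_2(8)$. Its words have total length $3$ and end in $3$ and $2$. Appending the words of $\PSL_2(7)$ adds one letter and gives the endings $7$ and $2$. Appending $(7,2)$ and $(3)$ then adds two letters and gives the endings $2$ and $3$. Interchange the factors and repeat. After $n$ simple groups have been used, the total length is $\lceil3n/2\rceil+1$.
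\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
We may assume that $n=\lambda(G)\ge1$. By Lemma~\ref{lem:base} and Proposition~\ref{prop:step}, a quadruple of weight at least $3n+2$ occurs at level $n$. Hence $2(h(A)+h(B))\ge3n+2$, which is the bound.

Equality is trivial when the sum of the heights is $2$. Given $t\ge3$, apply Proposition~\ref{prop:sharp} with $n=\lfloor2(t-1)/3\rfloor$. Then $h(A)+h(B)\le t$, and we can make the sum equal to $t$ by adjoining a soluble direct factor to $G$ and $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Every quadruple that occurs has $a+b\le4$. An increase of $3$ in the weight forces an increase in $a+b$, so the second alternative of Lemma~\ref{lem:base} holds. Each quadruple it provides must fall under one of the exceptions in Proposition~\ref{prop:step}. One of these quadruples involves the prime $2$, so the simple group at level $2$ is $\PSL_2(7)$. It follows that $\{r,\ell\}=\{2,3\}$ for every prime $\ell\mid s+1$. Thus $s$ and $s+1$ are powers of $2$ and $3$ in some order, which gives $s=8$.

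Let $A$ be the first factor at level $2$. Then $q=2=r$, so $B$ is the factor that induces a Sylow $2$-subgroup of $\PSL_2(8)$ at level $1$, and $B$ has a section $2^3{:}7$. At level $2$, each $B[\omega]$ is metanilpotent of order divisible by $8$, and so is a $2$-group by Lemma~\ref{lem:list}. Since $A\not\le L_1$, it moves some $\omega\in\Omega_2$. By Lemma~\ref{lem:prime} with $P=A$, the subgroup $A'[\omega]$ of $7{:}6$ has order divisible by $21$.
\end{proof}

\section{Fixed-point bounds}\label{sec:fixed}

In this section $G$ is any group of length $n\ge1$, and we use the chain \eqref{eq:flag}. Write $\fpr(u)$ for the proportion of points fixed by $u$ in a given action. We say that $u$ is \emph{active} at $\omega$ if it does not centralize $S_\omega$, with one proviso: if $u$ fixes $\omega$ and $S_\omega\cong\Alt(m)$ with $m\ge7$, the induced permutation must move at least $m/8$ letters. The proviso is automatic for $m\le16$.

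\begin{lemma}\label{lem:primitive}
There is an absolute constant $\rho>1$ with the following property. Let $T_j\le H\le G$ and $d\ge1$, and let $H$ act primitively on $\Sigma$ with $T_{j+d-1}$ acting nontrivially. If $u\in H$ is active at $\omega_j$, then $\fpr(u)\le\rho^{-d}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:support} gives $\fpr(u)\le15/16$. It is therefore enough to show that $\fpr(u)\le2^{-d}$ whenever $d$ exceeds an absolute constant. Put $m=j+d-2$.

(1) For $j<i\le m$, let $\nu_i$ be the number of points of $\Delta_i=\omega_i^H$ moved by $u$. We show that $\nu_m\ge(4/3)^{d-3}$. The kernel of $H$ on $\Delta_{j+1}$ does not contain $T_j$, so $\nu_{j+1}\ge1$ by Lemma~\ref{lem:atom}.

Let $j<i<m$ and $M=\prod_{\alpha\in\Delta_i}T_\alpha\lhd H$. For an $M$-orbit $\Theta\subseteq\Delta_{i+1}$, let $k_\Theta$ count the points $\alpha\in\Delta_i$ moved by $u$ for which $T_\alpha$ acts nontrivially on $\Theta$. Then $\sum k_\Theta\ge\nu_i$ by \eqref{eq:flag}. By Lemma~\ref{lem:atom}, $M^\Theta$ maps onto a direct product of $k_\Theta$ copies of $S_{\omega_i}$. Considering a prime divisor $\ell\ge5$ of $|S_{\omega_i}|$ gives $|\Theta|\ge4k_\Theta$. If $k_\Theta>0$, then $u$ moves at least a third of the points of $\Theta$. This is clear if $\Theta^u\ne\Theta$, and otherwise follows from Lemma~\ref{lem:support} for $M\langle u\rangle$, since each $T_\alpha$ is normal in $M$. Hence $\nu_{i+1}\ge\frac43\nu_i$.

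(2) Let $Z$ be the socle of $H^\Sigma$. Define an $H$-module $V$ over a prime field by taking $V=Z$ if $Z$ is abelian, and otherwise the $\mathbb F_2$-permutation module on the simple factors $Z_i$ of $Z$. We show that
\begin{equation}\label{eq:fpr}
\fpr(u)\le(3/4)^{\dim[V,u]/21}.
\end{equation}
We may assume that $u$ fixes a point $\sigma$. For random $z\in Z$, the point $\sigma^z$ is fixed by $u$ exactly when $w=z^uz^{-1}$ lies in $Z_\sigma$. For abelian $Z$ this has probability $|[V,u]|^{-1}$.

Let $Z$ be nonabelian, and let $u$ move $s$ of its factors, so that $s\ge\dim[V,u]$. By the O'Nan--Scott theorem \cite[Chapter~4]{DM}, either all projections of $Z_\sigma$ to the $Z_i$ are proper, or $Z_\sigma$ is a direct product of full diagonal subgroups, each involving at least two factors. In the first case partition the indices into singletons. In the second, partition the indices of each diagonal into parts of size $2$ or $3$. Each part gives a condition on $w$, namely that its coordinates there lie in the projection of $Z_\sigma$.

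If a part contains a moved index $i$, its condition has probability at most $3/4$. Indeed, $w_i$ is uniformly distributed, which settles the first case. In the second case the condition implies $w_{i'}=\varphi(w_i)$, for another index $i'$ and a fixed isomorphism $\varphi$. Unless $u$ interchanges $i$ and $i'$, these two coordinates are independent, and the probability is $1/|Z_i|$. If $u$ interchanges them, fix $z_{i'}$. The equation becomes $\psi(z_i)c\,z_i=c'$, with $\psi\in\Aut(Z_i)$ and $c,c'$ fixed. If $a$ and $ay$ are solutions, then $\psi(y)^{ca}=y^{-1}$. An automorphism of a nonabelian group inverts at most three quarters of its elements, so the claim follows.

At least $s/3$ parts contain a moved index. Each condition involves at most six coordinates of $z$, and each coordinate enters at most two conditions. So at least $s/21$ of these conditions involve pairwise disjoint sets of coordinates. This proves \eqref{eq:fpr}.

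(3) The group $T_m$ acts nontrivially on $V$. For abelian $Z$ this holds because $T_m$ is perfect and $Z$ is self-centralizing. For nonabelian $Z$, trivial action and the Schreier conjecture would put the image of $T_m$ in $Z$. It would then normalize the subnormal image of $T_{m+1}$, contrary to Lemma~\ref{lem:atom} and \eqref{eq:flag}. By Lemma~\ref{lem:atom}, the kernel of $H$ on $V$ therefore centralizes every $S_\alpha$ with $\alpha\in\Delta_m$.

Choose $I\subseteq\Delta_m$ with $I\cap I^u=\varnothing$ and $|I|=2^k>\nu_m/6$. As $d$ is large, $k\ge1$. The group $\prod_{\alpha\in I}S_\alpha$ has $4k$ generators. To see this, identify $I$ with $\{0,1\}^k$ and take two generators of the diagonal subgroup supported on each of the $2k$ facets; commutators then give the individual factors. Lift these generators to elements $t_i\in\prod_{\alpha\in I}T_\alpha$, and let $J$ be generated by the commutators $[u,t_i]=(t_i^u)^{-1}t_i$. Then
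\[
e=\dim[V,J]\le8k\dim[V,u],
\]
and the image of $J$ in $\GL(V)$ maps onto $\prod_{\alpha\in I}S_\alpha$.

Let $\ell$ be a prime divisor of $|S_{\omega_m}|$ other than the characteristic of $V$. A Sylow $\ell$-subgroup of this image needs at least $2^k$ generators. It is faithful on $[V,J]$ by coprime action and monomial over an algebraic closure, so it is generated by $2e$ elements. Thus $\dim[V,u]\ge2^k/(16k)$. By (1), this grows exponentially with $d$, and \eqref{eq:fpr} completes the proof.
\end{proof}

For $x\in G$, let $\mu_j(x)$ be the proportion of points $\omega\in\Omega_j$ such that $x$ fixes $\omega$ and is active at $\omega$.

\begin{proposition}\label{prop:sum}
For every $x\in G$ we have $\sum_{j=1}^n\mu_j(x)\le\rho^2/(\rho-1)^2$.
\end{proposition}

\begin{proof}
Let $z$ be a random conjugate of $x$. Let $\xi_j$ and $\eta_j$ be the indicators of the events that $z$ fixes $\omega_j$ and that $z$ is active at $\omega_j$. Then $\mu_j(x)=\E(\xi_j\eta_j)$, and $\eta_j=0$ implies $\xi_j=1$. We first prove that
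\begin{equation}\label{eq:moment}
\E\bigl(\xi_i\xi_m\rho^{\eta_i+\cdots+\eta_{m-1}}\bigr)\le\E(\xi_i)\qquad(i<m).
\end{equation}
Choose a chain $G_{\omega_i}=H_0>\cdots>H_t=G_{\omega_i}\cap G_{\omega_m}$, with each term maximal in its predecessor. Let $f_s(u)$ be the fixed-point ratio of $u\in H_{s-1}$ on the cosets of $H_s$. It is the proportion of the $H_{s-1}$-class of $u$ that lies in $H_s$. So every nonnegative class function $\psi$ of $H_{s-1}$ satisfies
\[
\sum_{u\in H_s}\frac{\psi(u)}{f_s(u)}\le\sum_{u\in H_{s-1}}\psi(u).
\]
Iterating, we obtain $\sum_{u\in x^G\cap H_t}\prod_sf_s(u)^{-1}\le|x^G\cap H_0|$.

By \eqref{eq:flag}, the sets $J_s=\{j:i\le j<m,\ T_j\le H_{s-1},\ T_j\not\le H_s\}$ are intervals that partition $\{i,\ldots,m-1\}$. If $u\in H_t$ is active at $\omega_j$ for $d\ge1$ indices $j\in J_s$, then Lemma~\ref{lem:primitive}, applied to the least of them, gives $f_s(u)^{-1}\ge\rho^d$. This proves \eqref{eq:moment}.

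Put $\theta=1/\rho$, multiply \eqref{eq:moment} by $\theta^{m-i}$, and sum over all $i<m$. Let $i_1<\cdots<i_k$ be the random list of indices with $\xi_j=1$. On the left, the pair $(i_a,i_{a+l})$ contributes $\theta^e$, where $e$ counts the indices $j\in[i_a,i_{a+l})$ with $\eta_j=0$. We have $e\le l-\eta_{i_a}$. Summing the geometric series and cancelling $\theta/(1-\theta)$ gives
\[
\E\sum_{a=1}^k\rho^{\eta_{i_a}}(1-\theta^{k-a})\le\E(k).
\]
Now $\sum_a\rho^{\eta_{i_a}}=k+(\rho-1)\sum_j\xi_j\eta_j$, while $\sum_a\rho^{\eta_{i_a}}\theta^{k-a}\le\rho^2/(\rho-1)$. The result follows.
\end{proof}

\section{Proof of the general bound}\label{sec:general}

Let $G=AB$ be any nonsoluble group. In this section $A=A_1>\cdots>A_{h^*(A)+1}=1$ denotes the generalized Fitting series of $A$ in descending order, and similarly for $B$. Each factor of this series is a central product of quasisimple groups and a nilpotent group. For $X\le G$, let $\mu_j(X)$ be the average of $\mu_j(x)$ over $x\in X$.

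\begin{lemma}\label{lem:diagonal}
Let $\omega\in\Omega_j$, let $\ell$ be a prime, and let $Y\le Z$ be normal subgroups of $A$. Suppose that $Z/Y$ is a central product of quasisimple groups and a nilpotent $\ell'$-group, and that $\ell\nmid|Y[\omega]|$. Then an $\ell$-element of $A\cap K_j$ that centralizes $S_\omega$ centralizes $S_\alpha$ for every $\alpha\in\omega^Z$.
\end{lemma}

\begin{proof}
The image $W_\alpha$ of $C_{A\cap K_j}(S_\alpha)$ in $A/Y$ is subnormal, so it is normalized by every component of $A/Y$. If $R$ is a normal $\ell'$-subgroup of $A/Y$, then $W_\alpha$ is subnormal of $\ell'$-index in $W_\alpha R$, so $R$ normalizes $O^{\ell'}(W_\alpha)=O^{\ell'}(W_\alpha R)$. Hence $O^{\ell'}(W_\alpha)$ is the same for all $\alpha\in\omega^Z$. The given element therefore lies in $C_{A\cap K_j}(S_\alpha)Y$. It induces on $S_\alpha$ an $\ell$-element of the $\ell'$-group $Y[\alpha]$.
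\end{proof}

\begin{proposition}\label{prop:lower}
Let $k=1000$. At every level $j$,
\[
\sum_t\mu_j(A_t)+\sum_t\mu_j(B_t)\ge\frac1{2k^3}.
\]
\end{proposition}

\begin{proof}
Write $\Omega=\Omega_j$, and let $S$ be the simple group at this level. The \emph{density} of $\Lambda\subseteq\Omega$ is $|\Lambda|/|\Omega|$. If $S\cong\Alt(m)$ with $m\ge17$, let $\pi$ be the set of primes in $(m/2,m]$; there are at least three by \cite{Ram}. Otherwise let $\pi$ be the set of all prime divisors of $|S|$.

Call $\omega$ \emph{short} for $A$ if, for some $t$, we have $|\omega^{A_t}|\le k^2$ and $A_t[\omega]$ is not a $\pi'$-group. Then at least half of the elements of the stabilizer $(A_t)_\omega$ are active at $\omega$. This is clear unless $S\cong\Alt(m)$ with $m\ge17$. In that case $A_t[\omega]$ has an orbit of more than $m/2$ letters, and at least half of its elements fix at most one of them. The proposition thus holds if the short points for either factor have density at least $1/k$. We assume that both densities are smaller, and derive a contradiction.

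Suppose that $\omega$ is not short for $A$ and that $A[\omega]$ is not a $\pi'$-group. Choose $t$ maximal such that $A_t[\omega]$ is not a $\pi'$-group. Then $|\omega^{A_t}|>k^2$. For $\ell\in\pi$, define normal subgroups $X_\ell$ and $P_\ell$ of $A$ by
\[
X_\ell/A_{t+1}=O^\ell(A_t/A_{t+1}),\qquad P_\ell/A_{t+1}=O_\ell(A_t/A_{t+1}).
\]
Call $\ell$ \emph{exceptional} for $A$ at $\omega$ if $|\omega^{X_\ell}|\le k$ and $\ell$ divides $|P_\ell[\omega]|$. Since $A_t=X_{\ell_1}X_{\ell_2}$ for distinct primes $\ell_1,\ell_2$, at most one prime is exceptional. At all other points, no prime is called exceptional for $A$. These notions depend only on the $A$-orbit of $\omega$. We make the same definitions for $B$.

If $\omega$ is as above and $\ell$ is not exceptional, then Lemma~\ref{lem:diagonal} applies with $|\omega^Z|>k$, taking $(Y,Z)$ to be $(A_{t+1},X_\ell)$ or $(P_\ell,A_t)$. If $A[\omega]$ is a $\pi'$-group, then all $\ell$-elements of $A\cap K_j$ centralize $S_\omega$.

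Let $\Lambda_\ell$ be the set of points that are short for neither factor and at which $\ell$ is exceptional for neither factor. By the preceding paragraph, there are at most $|\Omega|/k$ simple factors such that every $\ell$-element of $A\cap K_j$ centralizing them centralizes all $S_\alpha$, $\alpha\in\Lambda_\ell$. The same holds for $B$. Moreover $v_\ell(|\Aut(S)|)\le2v_\ell(|S|)$ by \cite[Lemma~2.3]{TV}. Lemma~\ref{lem:local}(ii) with $\Theta=\Omega$ now gives
\begin{equation}\label{eq:density}
\frac{|\Lambda_\ell|}{|\Omega|}\le\beta_\ell+\frac4k,
\qquad\text{where }\beta_\ell=\frac1{(\ell-1)v_\ell(|S|)}.
\end{equation}
A point that is short for neither factor lies in all but at most two of the sets $\Lambda_\ell$. Hence every subset $\pi_0\subseteq\pi$ of size $i\ge3$ satisfies
\begin{equation}\label{eq:primes}
(i-2)\Bigl(1-\frac2k\Bigr)\le\sum_{\ell\in\pi_0}\beta_\ell+\frac{4i}k.
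\end{equation}

For $i=4$ the sum is at most $1+\frac12+\frac14+\frac16=\frac{23}{12}$, which contradicts \eqref{eq:primes}. So $|\pi|=3$. For $\Alt(m)$ with $m\ge17$, the sum is at most $\frac3{10}$, again a contradiction. The simple groups with exactly three prime divisors are $\PSL_2(s)$ for $s\in\{5,7,8,9,17\}$, $\PSL_3(3)$, $\PSU_3(3)$ and $\PSU_4(2)$; see \cite{Her}. All but the first two have order divisible by $72$, and then the sum is at most $\frac13+\frac14+\frac14=\frac56$, which is also too small. Thus $S=\PSL_2(s)$ with $s\in\{5,7\}$.

In this case every $\pi'$-subgroup of $\Aut(S)$ is trivial. If $\ell$ is exceptional for $A$ at $\omega$, then $P_\ell[\omega]$ is therefore a nontrivial normal $\ell$-subgroup of $A[\omega]$. Also $|\omega^{P_\ell}|>k$, because $A_t=X_\ell P_\ell$. The same applies to $B$.

By \eqref{eq:density}, $s$ is exceptional for at least one factor on a set of density at least $\frac34-\frac6k$. We may assume that the set $\Gamma$ on which $s$ is exceptional for $B$ has density greater than $\frac13$. Each $B[\gamma]$, $\gamma\in\Gamma$, normalizes a Sylow $s$-subgroup of $S$.

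Suppose that $\ell$ is exceptional for $A$ at $\omega$. By \eqref{eq:independent}, $\Gamma$ contains more than a third of $\omega^A$, so some $P_\ell$-orbit on $\omega^A$ contains two points of $\Gamma$. By Lemma~\ref{lem:two}(ii), $s+1$ divides the order of the $\ell$-group $P_\ell[\omega]$, and so $\ell=2$. Thus neither $s$ nor $3$ is ever exceptional for $A$. It follows that $\Gamma$ has density at least $\frac34-\frac6k$, and that $\Lambda_3$ contains every point of $\Gamma$ that is not short for $A$. So $\Lambda_3$ has density at least $\frac34-\frac7k>\frac12+\frac4k$, contrary to \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $G$ is nonsoluble. Sum Proposition~\ref{prop:lower} over the $\lambda(G)$ levels, and average Proposition~\ref{prop:sum} over each of the nontrivial subgroups $A_t$ and $B_t$. This gives
\[
\frac{\lambda(G)}{2k^3}\le\frac{\rho^2}{(\rho-1)^2}\bigl(h^*(A)+h^*(B)\bigr).\qedhere
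\]
\end{proof}

\end{document}
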